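\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\begin{center}
{\Large\bf Exact Slinky Domain Wall Branes\\[2mm] with a Prescribed Cosmological Evolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A slinky configuration is a time dependent domain wall in five dimensions whose core, the watershed, carries a decaying cosmological constant. The original example needs a coordinate dependent potential and violates one of the Einstein equations. We construct exact, covariant slinky configurations. Every FLRW history with $k/a^2-\dot H>0$, for any spatial curvature, is induced on the watershed of a closed form, conformally flat solution of Einstein gravity with two ghost-free scalars. Among reflection symmetric, conformally flat walls, one scalar is not enough and $k/a^2-\dot H$ cannot be negative. The curvature of our solutions is bounded across the whole extra dimension. For flat spatial sections the Planck mass is constant, and gravitational waves tend to four dimensional ones as the wall becomes thin. We then give a closed universe which is created by a smooth no boundary instanton, with the kink field everywhere near the top of its potential. It inflates for a finite time and goes on to radiation-like, matter-like and accelerating eras.
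\end{abstract}

\section{Introduction}

In braneworld models the observed universe is a hypersurface in a higher dimensional spacetime \cite{ADD}. Randall and Sundrum (RS) showed that a warped extra dimension need not be compact for gravity on this hypersurface to look four dimensional \cite{RS}. The cosmology of such infinitely thin branes was worked out soon afterwards \cite{BDEL}. There the brane and its matter content are external sources.

A brane can instead be a domain wall (DW) made of bulk fields \cite{RubSha}. Exact gravitating walls are plentiful when the worldvolume is maximally symmetric \cite{DFGK,Gremm}. They include the de Sitter wall of Sasakura \cite{Sasakura}, which has regular horizons and is linearly stable. A Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) worldvolume is much harder to obtain, because the field equations become nonlinear partial differential equations. Giovannini \cite{Giov} found walls which depend on a linear combination of time and the extra coordinate, with an unrealistic reversed bounce. He also found a separable two field wall whose expansion is driven by a free scalar.

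Kadosh, Davidson and Pallante \cite{KDP} proposed that the formation of the wall and its cosmology be a single process. The scalar starts at the top of a double well and falls towards the two minima, like the links of a slinky spring. The curve along which it remains at the top, the watershed, is the brane. Their example is
\begin{equation}
\phi=\sqrt{\frac3\kappa}\,\arctan(\lambda\omega\tau),\qquad
ds^2=\frac{-d\tau^2+d\vec x^{\,2}+\epsilon^2d\omega^2}{1+\lambda^2\omega^2\tau^2}\,.
\label{KDP}
\end{equation}
As they point out, it requires a potential that depends on the coordinates, and it fails the $(05)$ Einstein equation. The metric induced at $\omega=0$ is flat, and the expansion is inferred by matching to an RS action. They ask for a covariant solution with an element of creation, a finite period of inflation and late time acceleration.

Later work went in two directions. With one scalar, Ahmed, Grzadkowski and Wudka \cite{AGW} obtained walls with constant curvature sections, and further solutions depending on one combination of the coordinates. With two scalars, Toyozato, Bamba and Nojiri \cite{TBN} reconstructed an action from an arbitrary FLRW wall. That action generally contains a ghost, which they avoided in special examples. Higuchi and Nojiri \cite{HN} reached an arbitrary history by Weyl rescaling a fixed ghost-free example. The history then belongs to the Jordan frame of a Brans-Dicke theory, while the Einstein frame geometry is unchanged.

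In this paper we realize every history that strictly obeys the null energy condition in Einstein gravity itself, without ghosts and with a regular bulk. To our knowledge this has not been done before. As in the superpotential method \cite{DFGK} and in \cite{TBN}, the potential is adapted to the solution. The kinetic terms are the same for all histories, and can be taken to be those of a round two-sphere.

Sec.~\ref{strategy} shows why (\ref{KDP}) cannot be repaired by adding ordinary matter, and what must be changed. Sec.~\ref{solution} gives the solutions and their proof. Sec.~\ref{brane} treats the bulk curvature, the brane cosmological constant and the localization of gravity. Sec.~\ref{scenarios} contains explicit cosmologies, and Sec.~\ref{conclusions} our conclusions.

\section{General Strategy}\label{strategy}

We use the mostly plus signature and consider actions of the form
\begin{equation}
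S=\int d^5x\sqrt{-g}\left[\frac{R}{2\kappa}-\frac12K_{IJ}(\Phi)\,\partial_A\Phi^I\partial^A\Phi^J-V(\Phi)\right].
\label{action}
\end{equation}
The theory is ghost-free when $K_{IJ}$ is positive definite. The Einstein equations are
\begin{equation}
R_{AB}=\kappa K_{IJ}\,\partial_A\Phi^I\partial_B\Phi^J+\tfrac23\kappa V g_{AB}\,.
\label{EE}
\end{equation}
Like (\ref{KDP}), our metrics will be conformally flat. If $g_{AB}=\Omega^{-2}\bar g_{AB}$, then in five dimensions
\begin{equation}
R_{AB}=\bar R_{AB}+\frac3\Omega\bar\nabla_A\bar\nabla_B\Omega+\left[\Omega\,\bar\Box\Omega-4(\bar\nabla\Omega)^2\right]g_{AB}\,.
\label{conf}
\end{equation}

Take first $d\bar s^2=-d\tau^2+dz^2+d\vec x^{\,2}$, with all fields depending on $x^\alpha=(\tau,z)$. The components of (\ref{EE}) along $\vec x$ fix $V$. The remaining ones become
\begin{equation}
\kappa K_{IJ}\,\partial_\alpha\Phi^I\partial_\beta\Phi^J=\frac3\Omega\,\partial_\alpha\partial_\beta\Omega\,.
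\label{hess}
\end{equation}
Thus {\it in a ghost-free theory the inverse warp factor is a convex function of $(\tau,z)$.}

The metric (\ref{KDP}) fails this test. With $z=\epsilon\omega$ it has $\Omega^2=1+\lambda^2z^2\tau^2/\epsilon^2$. For the null vector $n=\partial_\tau-\partial_z$, at a point with $z=\tau\neq0$, Eq.~(\ref{conf}) gives
\begin{equation}
R_{AB}n^An^B=-\frac{6\lambda^2\tau^2}{\epsilon^2\Omega^2}<0\,.
\end{equation}
No additional matter obeying the null energy condition can therefore restore the $(05)$ equation. The geometry has to change.

The matter content has to change as well. Consider any conformally flat metric with a reflection symmetry that fixes an FLRW watershed. Let the watershed have scale factor $a(t)$, curvature $k=0,\pm1$ and Hubble rate $H=\dot a/a$, where a dot denotes $d/dt$. We define
\begin{equation}
U=H^2+\frac{k}{a^2}\,,\qquad P=\frac{k}{a^2}-\dot H\,,\qquad\text{so that}\quad \dot U=-2HP\,.
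\label{UP}
\end{equation}
Let $e$ be the unit normal and $n$ a tangent null vector with $n^t=1$. The vanishing of the Weyl tensor gives $R_{ABCD}e^An^Be^Cn^D=\frac13R_{AB}n^An^B$. The extrinsic curvature vanishes by symmetry, so the Gauss equation reads $R^{(4)}_{\mu\nu}n^\mu n^\nu=\frac23R_{AB}n^An^B$. Its left side equals $2P$, and hence
\begin{equation}
3P=\kappa K_{IJ}\,\dot\Phi^I\dot\Phi^J\qquad\text{on the watershed.}
\label{gauss}
\end{equation}
Ghost-free fields therefore require $P\geq0$. Moreover, a lone kink field is constant on its own watershed. It forces $P=0$ and $U=\text{const}$, so the cosmological constant cannot decay.

For $k=0$ we can also see that bending the watershed in the $(\tau,z)$ plane does not help. With one canonical scalar, Eq.~(\ref{hess}) says that $\partial_\alpha\Omega$ is constant along the level curves of $\phi$. Where $d\phi\neq0$ we may write $\partial_\alpha\Omega=p_\alpha(\phi)$, and then $dp_\alpha/d\phi=\frac\kappa3\Omega\,\partial_\alpha\phi$. Each level curve has a fixed normal direction, so it is a straight line on which $\Omega$ is affine. If it is timelike, its induced metric is de Sitter or Minkowski space.

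We thus need two fields, and a convex $\Omega$ which equals $w(\tau)=1/a$ on the watershed. Since $dt=a\,d\tau$,
\begin{equation}
w_\tau=-H,\qquad w\,w_{\tau\tau}=-\dot H,
\label{w}
\end{equation}
so for $k=0$ the function $w$ is convex precisely when $P\geq0$. Convex analysis suggests an extension off the watershed: the perspective $wF(\lambda z/w)$ of a convex function $F$ \cite{BV}. We now show that it works for all $k$.

\section{Setup and the exact slinky configurations}\label{solution}

The construction has two independent inputs. The first is a wall profile, namely a smooth even function $F(\xi)$ such that
\begin{equation}
F(0)=1,\qquad F''>0,\qquad G\equiv F-\xi F'>0,\qquad F'(\infty)=1\,.
\label{profile}
\end{equation}
Since $G'=-\xi F''$ and $(F/\xi)'=-G/\xi^2$, we have $0<G\leq1\leq F$ and $F\geq|\xi|$.

The second input is a history $a(t)$ with $P>0$. We define $\chi(t)$ by $\dot\chi=\sqrt P$. Then $U$ and $P$ are smooth functions of $\chi$, as in the usual reconstruction of an inflaton potential \cite{EM}. By (\ref{UP}),
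\begin{equation}
\dot\chi^2=P,\qquad U_\chi=-2H\dot\chi,\qquad P_\chi=2\ddot\chi\,.
\label{flow}
\end{equation}

For a constant $\lambda>0$, we take the action (\ref{action}) with two fields $(\xi,\chi)$ and
\begin{align}
K_{IJ}\,d\Phi^Id\Phi^J&=\frac3\kappa\left[\frac{F''}{F}\,d\xi^2+\frac GF\,d\chi^2\right],\label{target}\\
V(\xi,\chi)&=\frac{3}{2\kappa}\Big[\lambda^2\big(FF''-4F'^2\big)+U(\chi)\big(4G^2-\xi^2FF''\big)-P(\chi)\,FG\Big].\label{pot}
\end{align}
This theory is generally covariant and invariant under $\xi\to-\xi$. By (\ref{profile}) it is ghost-free. Let
\begin{equation}
\gamma=\frac{dz^2}{1-kz^2}+(1-kz^2)\,d\Sigma_k^2
\end{equation}
be the metric of $\mathbb R^4$, of the unit sphere $S^4$ or of hyperbolic space, for $k=0,1,-1$ respectively. Here $d\Sigma_k^2$ is the three dimensional metric of curvature $k$. Our main result is the following.

\medskip
\noindent{\it For every profile (\ref{profile}) and every history with $P>0$, the configuration
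\begin{equation}
ds^2=\frac{a^2}{F(\lambda az)^2}\left(-d\tau^2+\gamma\right),\qquad \xi=\lambda\,a\,z,\qquad \chi=\chi(t),
\label{sol}
\end{equation}
with $dt=a\,d\tau$, solves all the field equations of the theory (\ref{target}), (\ref{pot}). The hypersurface $z=0$ is timelike and totally geodesic, and its induced metric is $-dt^2+a^2d\Sigma_k^2$.}
\medskip

The last statement follows from $F(0)=1$ and the symmetry $z\to-z$. To prove the first, put $\bar g=-d\tau^2+\gamma$ and $\Omega=wF(\xi)$. The reference metric is conformally flat and satisfies
\begin{equation}
\bar R_{AB}=3k\gamma_{AB},\qquad \bar\nabla_A\bar\nabla_Bz=-kz\,\gamma_{AB},\qquad(\bar\nabla z)^2=1-kz^2 .
\end{equation}
From $w\,d\xi=\lambda\,dz-\xi\,dw$ we find $d\Omega=G\,dw+\lambda F'dz$. Differentiating again,
\begin{equation}
\bar\nabla\bar\nabla\Omega=wF''\,d\xi^2+G\,w_{\tau\tau}\,d\tau^2-kw\,\xi F'\,\gamma\,.
\label{hessO}
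\end{equation}
We insert this in (\ref{conf}) and use $\gamma=\bar g+d\tau^2$. The terms that are not proportional to the metric are
\begin{equation}
3\frac{F''}{F}\,d\xi^2+3\frac GF\left(\frac{w_{\tau\tau}}{w}+k\right)d\tau^2 .
\end{equation}
By (\ref{w}) and (\ref{flow}), the bracket equals $a^2P=\chi_\tau^2$. These terms therefore equal $\kappa$ times (\ref{target}), as (\ref{EE}) requires. In particular the $(05)$ equation holds.

The coefficient of $g_{AB}$ is $3kw^2FG+\Omega\bar\Box\Omega-4(\bar\nabla\Omega)^2$. Using $w^2(\bar\nabla\xi)^2=\lambda^2-\xi^2U$, we have
\begin{align}
\Omega\,\bar\Box\Omega&=FF''(\lambda^2-\xi^2U)+FG\dot H-4kw^2\xi FF',\\
(\bar\nabla\Omega)^2&=F'^2(\lambda^2-kw^2\xi^2)-G^2H^2 .
\end{align}
The terms displaying $k$ add up to $kw^2G(3F-4\xi F')=kw^2(4G^2-FG)$. They complete $4G^2H^2$ to $4G^2U$, and $FG\dot H$ to $-FGP$. The coefficient is thus $\frac23\kappa V$ with $V$ given by (\ref{pot}). All the Einstein equations are satisfied.

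The $\chi$ equation is $\nabla_A(\frac GF\nabla^A\chi)=\frac\kappa3V_\chi$. At fixed $z$ we have $\dot\xi=H\xi$, so its left side is
\begin{equation}
-\frac{F^5}{a^4}\,\partial_t\!\left(\frac{a^4G\dot\chi}{F^4}\right)=-FG\,\ddot\chi-H\dot\chi\,\big(4G^2-\xi^2FF''\big).
\label{chieq}
\end{equation}
By (\ref{pot}) and (\ref{flow}) this equals the right side. Finally, $\nabla^AT_{AB}=\mathcal E_\xi\,\partial_B\xi+\mathcal E_\chi\,\partial_B\chi$, where $\mathcal E_\xi=0$ and $\mathcal E_\chi=0$ are the two scalar equations. The Bianchi identity gives $\mathcal E_\xi\,d\xi=0$. Since $d\xi\neq0$ on a dense set, $\mathcal E_\xi=0$ everywhere. This completes the proof.

Only (\ref{UP}) and (\ref{flow}) were used. The result therefore also covers moments or periods with $\dot\chi=0$, whenever there are functions $U(\chi)$, $P(\chi)$ satisfying these relations. For $k=0$ they follow from a single Hamilton-Jacobi function $W(\chi)$ \cite{SB}:
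\begin{equation}
H=W,\qquad\dot\chi=-W_\chi,\qquad U=W^2,\qquad P=W_\chi^2\,.
\label{HJ}
\end{equation}

The simplest profile is $F=\sqrt{1+\xi^2}$, for which $G=1/F$ and $F''=1/F^3$. We call it the round profile. With $\xi=\tan\theta$, the theory becomes
\begin{align}
K_{IJ}\,d\Phi^Id\Phi^J&=\frac3\kappa\left(d\theta^2+\cos^2\theta\,d\chi^2\right),\label{round}\\
V&=\frac{3}{2\kappa}\Big[\big(\lambda^2+U(\chi)\big)\big(1-5\sin^2\theta\big)+\Lambda(\chi)\Big],\qquad\Lambda\equiv3U-P,\label{roundV}
\end{align}
and the solution is
\begin{equation}
ds^2=\frac{a^2\,(-d\tau^2+\gamma)}{1+\lambda^2a^2z^2}\,,\qquad\theta=\arctan(\lambda az)\,.
\label{roundsol}
\end{equation}
The field space is a round sphere with its poles removed and its longitude unwrapped. For $k\geq0$, the equator $\theta=0$ is a maximum of $V$ at every fixed $\chi$. It is a ridge between two symmetric valleys, and the brane moves along it. Thus $z=0$ is a watershed in the sense of \cite{KDP}.

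Curved field space is not essential. Let $\mathbf e(\chi)$ be an embedded unit speed curve on the unit two-sphere. Then $\Phi=\sqrt{3/\kappa}\,(\cos\theta\,\mathbf e(\chi),\sin\theta)$ embeds (\ref{round}) isometrically in $\mathbb R^4$. The part $N$ of $\Box\Phi$ normal to this surface is the second fundamental form contracted with
\begin{equation}
(\nabla\xi)^2=F^2(\lambda^2-\xi^2U),\qquad\nabla\xi\cdot\nabla\chi=\tfrac12F^2\xi\,U_\chi,\qquad(\nabla\chi)^2=-F^2P .
\end{equation}
Hence $N$ is a function on the surface. For a small normal displacement $\nu$, define the potential to be $V+\nu\cdot N+\frac12M^2\nu^2$, with any $M$. Its gradient at $\nu=0$ equals $\Box\Phi$, and the stress tensor is unchanged. So (\ref{roundsol}) also solves a theory of four canonical scalars.

\section{From Domain Wall to Brane cosmology}\label{brane}

\subsection{Regularity of the bulk}\label{regular}

The Weyl tensor vanishes, so the Ricci tensor determines the curvature. In the orthonormal frame along the coordinate directions,
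\begin{equation}
R_{\hat A\hat B}=3FF''\,v_{\hat A}v_{\hat B}+3FGP\,\delta^0_{\hat A}\delta^0_{\hat B}+\tfrac23\kappa V\eta_{\hat A\hat B}\,,
\end{equation}
where $v_{\hat\tau}=\xi H$, $v_{\hat z}=(\lambda^2-k\xi^2/a^2)^{1/2}$ and the other components of $v$ vanish. Suppose that $FG$ and $(1+\xi^2)FF''$ are bounded; for the round profile both equal one. Then, uniformly in $z$,
\begin{equation}
|R_{\hat A\hat B\hat C\hat D}|\leq C\left(\lambda^2+H^2+|k|/a^2+|P|\right),
\label{bound}
\end{equation}
with $C$ depending only on $F$. The bulk curvature is bounded as long as these brane quantities are.

For the round profile, $V\to-\frac{3}{2\kappa}(4\lambda^2+U+P)$ as $|\xi|\to\infty$. This limit depends on $\chi$, which is why the poles were removed. One may instead choose $F=\log_2(2^\xi+2^{-\xi})$. Then $F''$ and $G$ decay exponentially, $V\to-6\lambda^2/\kappa$, and $R_{\hat A\hat B}\to-4\lambda^2\eta_{\hat A\hat B}$. For $k=0$ the bulk is then asymptotically $AdS_5$ on both sides, with the same radius $1/\lambda$ at all times.

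The far region of field space does not affect the brane. Let $k=0$ or $1$, let the history be regular for $t\geq0$, and let $H\to H_\infty>0$. Conformal time then ends at a finite $\tau_\infty$. A point can send a signal to the brane only if $|z|<\tau_\infty-\tau$, and so only if
\begin{equation}
|\xi|<\lambda\,a\,(\tau_\infty-\tau).
\end{equation}
The right side is continuous and tends to $\lambda/H_\infty$, so it is bounded by some $\xi_*$. The causal past of the brane uses only the band $|\xi|\leq\xi_*$, where the action is smooth. Outside this band the theory can be completed at will, for example with two isolated degenerate minima. The solution (\ref{sol}) is smooth across the horizon $\partial J^-(\text{brane})$ at every finite $t$. We do not discuss its extension past $\tau_\infty$, which lies behind that horizon.

\subsection{Obtaining the Planck mass and the brane cosmological constant}

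In the rest of this section we take $k=0$. The graviton action is weighted by $\mu=\Omega^{-3}=a^3/F^3$, whereas in four dimensions it is weighted by $M_4^2a^2$. Therefore
\begin{equation}
M_4^2=\frac{1}{\kappa a^2}\int dz\,\mu=\frac{1}{\kappa\lambda}\int\frac{d\xi}{F^3}\,.
\end{equation}
This is finite and exactly independent of time. For the round profile, $M_4^2=2/(\kappa\lambda)$.

The identity
\begin{equation}
\left(\xi F^{-3}\right)'=F^{-3}\left(3G/F-2\right)
\label{ident}
\end{equation}
implies $\int GF^{-4}d\xi=\frac23\int F^{-3}d\xi$. The kinetic term of $\chi$, integrated across the wall, is then $M_4^2a^2\chi_\tau^2$ for every profile. The canonical field on the brane is thus $\varphi=\sqrt2M_4\chi$. In terms of it, (\ref{UP}) and (\ref{flow}) read
\begin{equation}
3M_4^2H^2=\tfrac12\dot\varphi^2+M_4^2\Lambda\,,\qquad\ddot\varphi+3H\dot\varphi+M_4^2\,\partial_\varphi\Lambda=0\,.
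\label{fried}
\end{equation}
Along our solutions the standard Friedmann equations hold for any value of $H/\lambda$, with no term quadratic in the energy density.

The function $\Lambda=3U-P$ is the cosmological constant along the watershed. It can be read directly from the bulk potential (\ref{roundV}). With a constant coefficient, the first term there is the tuned potential of a flat wall \cite{Gremm,Giov}, and $\Lambda$ is the detuning. For constant $\chi$, Eq.~(\ref{fried}) reduces to the relation between detuning and expansion rate noted in \cite{Sasakura}.

\subsection{Gravitational waves on the evolving wall}

The background is not separable, so a finite $M_4$ does not by itself show that gravitons propagate as in four dimensions. We now prove that they do when the wall is thin. A transverse traceless mode $h(\tau,z)$ with wave number $q>0$ obeys the massless wave equation
\begin{equation}
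Lh\equiv(\mu h_\tau)_\tau-(\mu h_z)_z+q^2\mu h=0\,.
\end{equation}
Fix a profile, a history on an interval $[\tau_0,\tau_1]$, and a solution $u(\tau)$ of the four dimensional equation
\begin{equation}
u_{\tau\tau}+2\mathcal Hu_\tau+q^2u=0,\qquad\mathcal H=a_\tau/a\,.
\end{equation}
Let $h$ have the initial data $(u,u_\tau)$ at $\tau_0$, for all $z$. Then, for large $\lambda$ and $\tau_0\leq\tau\leq\tau_1$,
\begin{equation}
|h(\tau,0)-u(\tau)|\leq C\,\frac{\sqrt{\ln\lambda}}{\lambda}\,.
\label{gw}
\end{equation}
Here we use units set by the history, and $C$ denotes constants independent of $\lambda$.

To see this, note that $\mu_\tau=3\mathcal H\mu\,G/F$. With (\ref{ident}) this gives $Lu=f\,(z\mu)_z$, where $f=\mathcal Hu_\tau$. That term is cancelled by adding $\frac12z^2f$ to $u$. The remainder $\psi=h-u-\frac12z^2f$ satisfies
\begin{equation}
L\psi=-\tfrac12z^2\mu\left(f_{\tau\tau}+3\mathcal H\frac GF\,f_\tau+q^2f\right),\qquad |L\psi|\leq Cz^2\mu\,.
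\end{equation}
Consider the energy $E=\int\mu\,(\psi_\tau^2+\psi_z^2+q^2\psi^2)\,dz$ on the interval $|z|\leq\tau_1+1-\tau$. Its end points recede at the speed of light, so no energy enters through them. Since $|\mu_\tau|\leq3|\mathcal H|\mu$,
\begin{equation}
E_\tau\leq3|\mathcal H|E+C\,E^{1/2}\left(\int z^4\mu\,dz\right)^{1/2}.
\end{equation}
The bound $\mu\leq\min\{a^3,(\lambda|z|)^{-3}\}$ gives $\int z^4\mu\,dz\leq C\lambda^{-3}$ and
\begin{equation}
E(\tau_0)\leq C\int(z^2+z^4)\,\mu\,dz\leq C\lambda^{-3}\ln\lambda\,.
\end{equation}
By Gr\"onwall's inequality, $E\leq C\lambda^{-3}\ln\lambda$ up to $\tau_1$. On $0\leq z\leq\ell=1/(\lambda a)$ we have $\mu\geq a^3/F(1)^3$. Hence
\begin{equation}
\psi(\tau,0)^2\leq\frac2\ell\int_0^\ell\psi^2dz+2\ell\int_0^\ell\psi_z^2\,dz\leq C\lambda E\,,
\end{equation}
which proves (\ref{gw}).

\section{Cosmological scenarios}\label{scenarios}

From now on we use the round profile.

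\subsection{The time proportional kink}

In (\ref{HJ}), the choice $W\propto e^{-\chi/\sqrt p}$ gives $a\propto t^p$ for any $p>0$. This includes the late time exponent $p=\sqrt6$ suggested in \cite{KDP}. For $p=1/2$ we may set $a=\tau$, and we obtain
\begin{gather}
ds^2=\frac{\tau^2\,(-d\tau^2+dz^2+d\vec x^{\,2})}{1+\lambda^2z^2\tau^2}\,,\qquad\theta=\arctan(\lambda z\tau),\qquad\chi=\sqrt2\ln\tau,\\
V=\frac{3}{2\kappa}\left[\lambda^2(1-5\sin^2\theta)+e^{-2\sqrt2\chi}\,(2-5\sin^2\theta)\right].
\end{gather}
The kink of (\ref{KDP}) is therefore part of an exact solution. The metric acquires a factor $\tau^2$, and the field $\chi$ replaces the explicit coordinates in the potential. The brane expands as a radiation dominated universe, starting from a big bang at $\tau=0$.

\subsection{Creation, inflation and late time acceleration}

To replace the big bang by a smooth creation, we take $k=1$. Space is then a four-sphere, with the watershed as its equator. It is convenient to specify $U$ as a smooth function $\mathcal U(b)$ of $b=a^2\geq0$. We require that $\mathcal U_b$ and $1-b\,\mathcal U$ be positive for $0\leq b<b_0$ and negative for $b>b_0$, with simple zeros at $b_0=a_0^2$. Then
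\begin{equation}
\frac{d\chi}{db}=\frac12\sqrt{\frac{\mathcal U_b}{1-b\,\mathcal U}}
\end{equation}
is smooth and positive for all $b\geq0$. Consequently $U=\mathcal U$ and $P=-b\,\mathcal U_b$ are smooth functions of $\chi$. The history defined by
\begin{equation}
\dot a^2=b\,\mathcal U-1,\qquad\ddot a=a\,(b\,\mathcal U)_b,\qquad a(0)=a_0
\label{hist}
\end{equation}
satisfies (\ref{UP}) and (\ref{flow}). It starts from rest and has $P>0$ for $t>0$.

The range $b<b_0$ describes a Euclidean solution of the same theory. The computation of Sec.~\ref{solution} is unchanged under $\tau\to-i\sigma$. The Euclidean time $\sigma\leq0$ is given by
\begin{equation}
d\sigma=\frac{db}{2b\sqrt{1-b\,\mathcal U}}\,,\qquad\sigma(b_0)=0\,.
\end{equation}
Put $r=e^\sigma$. Near $b=0$, the function $r^2/b$ is smooth and positive. So $b$ is a smooth function of $r^2$, and $a=r\,c(r^2)$ with $c$ smooth and positive. Let $X^1,\dots,X^5$ be Cartesian coordinates on the unit ball, with $|X|=r$ and $X^5=rz$. Then
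\begin{equation}
ds_E^2=\frac{c^2\,dX\cdot dX}{1+\lambda^2c^2(X^5)^2}\,,\qquad\tan\theta=\lambda\,c\,X^5,\qquad\chi=\chi\big(b(r^2)\big).
\end{equation}
All fields are real and smooth on the whole ball, including its center. At $r=1$ we have $a_\sigma=0$. The boundary is therefore totally geodesic, the scalars have zero normal derivative, and the data match those of the Lorentzian solution at $t=0$.

This is a real tunneling geometry \cite{GH}, of the kind that enters the no boundary proposal \cite{HH}. It is a thick wall counterpart of the de Sitter brane instanton of Garriga and Sasaki \cite{GS}, but its Lorentzian continuation can leave inflation. We make no claim about its weight in the path integral.

An explicit example is
\begin{equation}
\mathcal U=H_\infty^2+\frac{c_m}{D^{3/4}}+\frac{c_r}{D}\,,\qquad D=a_e^4+(b-b_0)^2 .
\label{example}
\end{equation}
The constants $H_\infty,c_m,c_r,a_e$ are positive, and we impose
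\begin{equation}
\frac1{b_0}=H_0^2\equiv H_\infty^2+\frac{c_m}{a_e^3}+\frac{c_r}{a_e^4}\,,\qquad 2c_rH_\infty^2>1,\qquad 2b_0\leq a_e^2\,.
\end{equation}
The last condition holds whenever $a_e$ is small enough. The function $\mathcal U$ has a single nondegenerate maximum at $b_0$, so $b\,\mathcal U<1$ for $b<b_0$. Let $b_*^2=a_e^4+b_0^2$. For $b_0\leq b<b_*$ we have $D-2b(b-b_0)=b_*^2-b^2>0$, so each term of $b\,\mathcal U$ increases. For $b\geq b_*$ we have $D\leq2b^2$, so
\begin{equation}
b\,\mathcal U\geq H_\infty^2b+\frac{c_r}{2b}\geq\sqrt{2c_r}\,H_\infty>1\,.
\end{equation}
All our requirements are met, and the universe never recollapses.

By (\ref{hist}), the brane accelerates while $b<b_*$. This gives at least $\ln(a_e/a_0)$ e-folds of inflation, a number which grows without bound as $a_e\to0$. For $a\gg a_e$,
\begin{equation}
H^2+\frac1{a^2}\simeq\frac{c_r}{a^4}+\frac{c_m}{a^3}+H_\infty^2\,,
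\end{equation}
with relative corrections of order $a_0^2/a^2$ and $a_e^4/a^4$. When these three terms dominate in turn, inflation ends and is followed by the expansion history of the $\Lambda$CDM model. The bound (\ref{bound}) is uniform over the whole evolution.

The cosmological constant $\Lambda=3\,\mathcal U+b\,\mathcal U_b$ decreases monotonically. Indeed, put $x=b-b_0\geq0$. A term $D^{-n}$ with $0<n\leq1$ contributes to $d\Lambda/db$ the amount
\begin{equation}
-2nD^{-n-1}\left[4x+b-2(n+1)\frac{b\,x^2}{D}\right].
\end{equation}
Since $D\geq x^2$ and $D\geq2a_e^2x$, the bracket is at least $b_0+x-2b_0x/a_e^2>0$. Thus $\Lambda$ falls from $3H_0^2$ to $3H_\infty^2$, and the ratio of these values is arbitrary.

The brane forms during the same evolution. Choose $H_\infty\ll\lambda\ll H_0$. Because $|z|\leq1$, at the moment of creation
\begin{equation}
|\theta|\leq\arctan(\lambda/H_0)\ll1\qquad\text{throughout space.}
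\end{equation}
All the links of the slinky lie near the ridge, and no wall can yet be distinguished. Later, each link with $z\neq0$ falls towards $\theta=\pm\pi/2$. The normalized measure on the unit sphere is $\frac34(1-z^2)\,dz$. So the fraction of links that still have $|\tan\theta|<\xi_0$ is at most $3\xi_0/(2\lambda a)$.

Once $\lambda a\gg1$, the proper distance $y$ from the watershed is given by $\tan\theta\simeq\sinh\lambda y$ for $|z|\ll1$. The wall then has a fixed proper width $1/\lambda$. In Hubble units this width falls to $H_\infty/\lambda$, so the thin brane regime is reached dynamically.

\subsection{The final state}

Suppose that $U-H_\infty^2\propto a^{-2s}$ at late times; in (\ref{example}), $s=3/2$. Then $\chi$ tends to a finite value $\chi_\infty$. With $\delta\chi=\chi-\chi_\infty$,
\begin{equation}
U\simeq H_\infty^2(1+s\,\delta\chi^2),\qquad P\simeq s^2H_\infty^2\,\delta\chi^2 .
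\end{equation}
We extend both functions evenly in $\delta\chi$. In (\ref{example}) they are then twice continuously differentiable, since $U-H_\infty^2$ and $P$ equal $\delta\chi^2$ times analytic functions of $|\delta\chi|^{2/3}$.

The limiting solution has $\chi=\chi_\infty$ and, in flat slicing, $a=-1/(H_\infty\tau)$. Inside the horizon, put $\tau=-e^{-T}\cosh\rho$ and $z=e^{-T}\sinh\rho$. This gives
\begin{equation}
ds^2=A^2\left(d\rho^2-dT^2+e^{2T}d\vec x^{\,2}\right),\qquad A^{-2}=H_\infty^2\cosh^2\rho+\lambda^2\sinh^2\rho ,
\end{equation}
with $\tan\theta=(\lambda/H_\infty)\tanh\rho$. It is the wall of Sasakura, who proved that its tensor modes and its coupled metric and kink scalar modes contain no tachyon \cite{Sasakura}.

It remains to check $\delta\chi$. This field decouples at linear order, because $\partial_A\chi$ and $V_\chi$ vanish on the background. Write $\delta\chi$ as $Y(\rho)$ times a mode of mass squared $m^2$ on the unit de Sitter space. Then
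\begin{equation}
-(pY_\rho)_\rho+QY=m^2pY,\qquad p=A^3\cos^2\theta,\qquad Q=\tfrac\kappa3A^5V_{\chi\chi}\,.
\end{equation}
By (\ref{chieq}), the linearized equation is solved by $\delta\chi=(-\tau)^s=e^{-sT}\cosh^s\rho$. The factor $e^{-sT}$ has $m^2=s(3-s)$, and $Y_0=\cosh^s\rho$ has no zeros. For compactly supported $Y$, integration by parts gives
\begin{equation}
\int\left[pY_\rho^2+QY^2-s(3-s)\,pY^2\right]d\rho=\int pY_0^2\left[(Y/Y_0)_\rho\right]^2d\rho\geq0\,.
\end{equation}
The spectrum therefore satisfies $m^2\geq s(3-s)$. For $0<s<3$, and in particular for (\ref{example}), the final state has no tachyonic mode.

\section{Conclusions}\label{conclusions}

We have constructed exact and covariant slinky configurations. Any FLRW history with $k/a^2-\dot H>0$ is induced on the watershed of the solution (\ref{sol}), in ghost-free Einstein gravity with two scalars. Eq.~(\ref{gauss}) shows that, for reflection symmetric conformally flat walls, the number of fields is minimal and the condition on the history is necessary up to equality.

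The bulk curvature is bounded across the extra dimension. For flat spatial sections the Planck mass is constant, and gravitational waves on the brane obey the estimate (\ref{gw}). The example (\ref{example}) has the three features asked for in \cite{KDP}: smooth creation, finite inflation and late time acceleration. It ends on a wall without tachyonic modes.

Several questions remain. The potential is built from the history, so the small value of $H_\infty$ is an input. Radiation and matter are imitated by $\chi$ at the level of the background only. We have not analyzed scalar perturbations during the time dependent stage, which a comparison with observations would require. Finally, our argument against a single scalar assumes conformal flatness. Whether one field can produce a regular slinky with the help of bulk Weyl curvature is not settled here.

\begin{thebibliography}{99}

\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys. Lett. B {\bf 429} (1998) 263, hep-ph/9803315.

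\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. {\bf 83} (1999) 4690, hep-th/9906064.

\bibitem{BDEL} P.~Bin\'etruy, C.~Deffayet, U.~Ellwanger and D.~Langlois, Phys. Lett. B {\bf 477} (2000) 285, hep-th/9910219.

\bibitem{RubSha} V.~A.~Rubakov and M.~E.~Shaposhnikov, Phys. Lett. B {\bf 125} (1983) 136.

\bibitem{DFGK} O.~DeWolfe, D.~Z.~Freedman, S.~S.~Gubser and A.~Karch, Phys. Rev. D {\bf 62} (2000) 046008, hep-th/9909134.

\bibitem{Gremm} M.~Gremm, Phys. Lett. B {\bf 478} (2000) 434, hep-th/9912060.

\bibitem{Sasakura} N.~Sasakura, ``A de-Sitter thick domain wall solution by elliptic functions,'' hep-th/0201130.

\bibitem{Giov} M.~Giovannini, ``Time-dependent gravitating solitons in five dimensional warped space-times,'' arXiv:0708.1830.

\bibitem{KDP} A.~Kadosh, A.~Davidson and E.~Pallante, ``Slinky evolution of domain wall brane cosmology,'' arXiv:1202.5255.

\bibitem{AGW} A.~Ahmed, B.~Grzadkowski and J.~Wudka, ``Thick-brane cosmology,'' arXiv:1312.3576.

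\bibitem{TBN} Y.~Toyozato, K.~Bamba and S.~Nojiri, Phys. Rev. D {\bf 87} (2013) 063008, arXiv:1202.5375.

\bibitem{HN} M.~Higuchi and S.~Nojiri, ``Reconstruction of domain wall universe and localization of gravity,'' arXiv:1402.1346.

\bibitem{BV} S.~Boyd and L.~Vandenberghe, {\it Convex Optimization}, Cambridge University Press (2004).

\bibitem{EM} G.~F.~R.~Ellis and M.~S.~Madsen, Class. Quant. Grav. {\bf 8} (1991) 667.

\bibitem{SB} D.~S.~Salopek and J.~R.~Bond, Phys. Rev. D {\bf 42} (1990) 3936.

\bibitem{GH} G.~W.~Gibbons and J.~B.~Hartle, Phys. Rev. D {\bf 42} (1990) 2458.

\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, Phys. Rev. D {\bf 28} (1983) 2960.

\bibitem{GS} J.~Garriga and M.~Sasaki, ``Brane-world creation and black holes,'' hep-th/9912118.

\end{thebibliography}

\end{document}
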